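\documentclass[envcountsect,envcountsame,runningheads,a4paper]{llncs}
\usepackage{amsmath,amssymb,proof,hyperref}

\newcommand{\HL}{\mathrm{HL}}
\newcommand{\MILL}{\mathrm{MILL1}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\lol}{\multimap}
\newcommand{\one}{\mathbf{1}}
\newcommand{\hide}{\diamondsuit}
\newcommand{\dm}{\mathbin{\dot{-}}}

\begin{document}
\title{Language Models for the Hypergraph Lambek Calculus: Completeness and Non-Axiomatizability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Language Models for the Hypergraph Lambek Calculus}
\institute{}
\maketitle

\begin{abstract}
By a theorem of Pentus, the Lambek calculus is complete with respect to string languages. Pshenitsyn asked whether the hypergraph Lambek calculus ($\HL$) is complete with respect to hypergraph languages. We show that no effective calculus is: the set of sequents true in all language models is $\Pi^1_1$-complete. Nevertheless, $\HL$ (with loops allowed) is complete, product included, for sequents in which all internal nodes have degree two and all external nodes have degree one. We derive this from a new completeness theorem for linear logic. First-order multiplicative intuitionistic linear logic is complete for models with a finite domain in which formulas denote subsets of $\Nat^k$, tensor is the elementwise sum, and quantifiers are unions and intersections. The same construction proves that the commutative Lambek calculus is complete with respect to free commutative semigroups.
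\end{abstract}

\section{Introduction}
The Lambek calculus $\mathrm{L}$ \cite{Lambek} was designed for reasoning about sets of strings. Its product stands for concatenation of languages, and its divisions stand for the residuals of concatenation. Such interpretations are called language models, or L-models. Buszkowski \cite{Busz} proved that the product-free calculus is complete for them. The product is much harder to handle, because a word in $A\cdot B$ must be cut into two actual pieces, and there are only finitely many ways to cut it. Completeness of the whole calculus is a theorem of Pentus \cite{Pentus}.

Pshenitsyn \cite{HL} extended $\mathrm{L}$ to the hypergraph Lambek calculus $\HL$, whose types denote languages of hypergraphs. He proved completeness of its product-free fragment and asked whether the whole calculus is complete. Later he introduced hypergraph language models for first-order multiplicative intuitionistic linear logic $\MILL$ and proved completeness of the $\{\lol,\forall\}$-fragment \cite{ILL1}. Both proofs follow Buszkowski's method and leave out the product.

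The simplest case of the question concerns hypergraphs without nodes. They are multisets of labels, so that $\HL$ becomes a commutative Lambek calculus and L-models become the numerical models of van Benthem \cite{vB}. We know of no completeness proof with the product even in this case. Phase semantics \cite{Girard} does not give one, since it applies a closure operator to the product of two sets.

In this paper we answer the question and prove three results.
\begin{enumerate}
\item $\MILL$ is complete for sets of multisets over a finite alphabet, with a finite domain of individuals and no closure operator. The commutative Lambek calculus $\LP$ is complete for sets of nonempty multisets (Theorems \ref{th_mill} and \ref{th_lp}).
\item If loops are allowed, then $\HL$ is complete for \emph{wired} sequents, in which every node joins two edges or joins an edge to the outside (Theorem \ref{th_wired}).
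\item The set of all sequents of $\HL$ that are true in all L-models is $\Pi^1_1$-complete (Theorem \ref{th_pi}). Hence $\HL$ is incomplete, and no recursively enumerable set of additional axioms and finitary rules can repair it.
\end{enumerate}

The completeness proof differs from that of Pentus. To split a vector that should belong to $B\otimes C$, we subtract from it a token standing for $B$. Tokens carry time stamps, and a new token must be later than everything it depends on. A finite linear order would run out of stamps. We use instead a finite digraph that has no short cycles, although every small set of its vertices has a common successor. Such digraphs were constructed in game theory by Anbalagan et al.\ \cite{digraph}, from a theorem of Haight \cite{Haight}.

Several ingredients have earlier sources. Bounding the value of a formula from both sides goes back to Okada \cite{Okada}, and certifying a proof by acyclicity is the idea of proof nets \cite{Girard}. Our translation of $\HL$ into $\MILL$ is a variant of those in \cite{MP,ILL1}. The closest predecessor of the third result is due to Kanovich, Kuznetsov and Scedrov \cite{KKS}. They use the empty word to place reusable hypotheses inside a sequent, and prove undecidability for string languages with intersection and the unit. Our sequents use neither of these two connectives.

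\section{Preliminaries: hypergraph Lambek calculus}
We follow \cite{HL}, but say ``rank'' for the number of attachment nodes. The set $\Nat$ includes $0$.

\subsection{Hypergraphs}
\begin{definition}
A \emph{hypergraph}, or simply a \emph{graph}, over a ranked alphabet $C$ is a tuple $\langle V,E,att,lab,ext\rangle$. Here $V$ and $E$ are finite sets of nodes and edges, $lab:E\to C$, $att:E\to V^\ast$, and the length of $att(e)$ is the rank of $lab(e)$. The string $ext$ consists of distinct nodes, called \emph{external}; its length is the rank of the graph. The other nodes are \emph{internal}.
\end{definition}
Isomorphic graphs are identified. The pair $(e,i)$ is a \emph{tentacle} at the $i$-th node of $att(e)$. The \emph{degree} of a node is the number of tentacles at it, and a node of degree $0$ is \emph{isolated}. An edge $e$ is a \emph{loop} if $att(e)$ has a repetition. The graph $\circledcirc(a)$ has one edge $e$, labeled by $a$, with $att(e)=ext$, and has no internal nodes.

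The \emph{replacement} $G[H/e]$ is obtained by deleting $e$ from $G$, adding a disjoint copy of $H$, and fusing the $i$-th external node of $H$ with the $i$-th attachment node of $e$. We write $G\oplus H$ for the disjoint union, with the external nodes of $G$ listed first.

\subsection{Types, rules and L-models}
There are countably many primitive types of each rank. If $M$ is a graph labeled by types, then $\times(M)$ is a type of the same rank as $M$. Let $D$ be a graph with edges $d_0,\dots,d_k$, where $d_0$ carries a special label $\$$ and the others carry types. If $N$ is a type of the same rank as $D$, then $\div(N/D)$ is a type of the same rank as $d_0$. A \emph{sequent} $H\to A$ consists of a graph labeled by types and a type of the same rank.

The axioms of $\HL$ are $\circledcirc(p)\to p$. The rules are given below. In $(\div\to)$ the edge $e$ is labeled by $N$, in $(\times\to)$ it is labeled by $\times(M)$, and $m_1,\dots,m_l$ are all the edges of $M$.
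$$
\infer[(\div\to)]{H\big[D[\circledcirc(\div(N/D))/d_0,H_1/d_1,\dots,H_k/d_k]\big/e\big]\to A}{H\to A & H_1\to lab(d_1) & \dots & H_k\to lab(d_k)}
$$
$$
\infer[(\to\div)]{H\to\div(N/D)}{D[H/d_0]\to N}\qquad
\infer[(\times\to)]{H\to A}{H[M/e]\to A}
$$
$$
\infer[(\to\times)]{M[H_1/m_1,\dots,H_l/m_l]\to\times(M)}{H_1\to lab(m_1) & \dots & H_l\to lab(m_l)}
$$

\begin{definition}
An \emph{L-model} over an alphabet $C$ assigns to each primitive type $p$ a set $w(p)$ of graphs over $C$ of the rank of $p$. It is extended to all types by
\begin{align*}
w(\times(M))&=\{M[G_1/m_1,\dots,G_l/m_l]\mid G_i\in w(lab(m_i))\},\\
w(\div(N/D))&=\{G\mid D[G/d_0,G_1/d_1,\dots,G_k/d_k]\in w(N)\\
&\hspace{40mm}\text{for all }G_i\in w(lab(d_i))\}.
\end{align*}
A sequent $H\to A$ is \emph{true} if $w(\times(H))\subseteq w(A)$. It is \emph{valid} if it is true in all L-models.
\end{definition}
Derivable sequents are valid, by associativity of replacement \cite{HL}.

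\begin{remark}
The main text of \cite{HL} forbids loops, and a remark there explains how to admit them. We admit them. This matters only for Theorem \ref{th_wired}; see Remark \ref{rem_loops}. We do not consider the later variant of $\HL$ in which external nodes may coincide \cite{Power}.
\end{remark}

\section{Preliminaries: linear logic}
Formulas of $\MILL$ are built from atoms $p(x_1,\dots,x_k)$ by $\otimes$, $\lol$, $\forall$ and $\exists$. There are no function symbols and no unit. In a sequent $\Gamma\vdash C$ the antecedent is a multiset. The axioms are $A\vdash A$, and the rules are
$$
\infer{\Gamma,A\otimes B\vdash C}{\Gamma,A,B\vdash C}\quad
\infer{\Gamma,\Delta\vdash A\otimes B}{\Gamma\vdash A & \Delta\vdash B}\quad
\infer{\Gamma,\Delta,A\lol B\vdash C}{\Gamma\vdash A & \Delta,B\vdash C}\quad
\infer{\Gamma\vdash A\lol B}{\Gamma,A\vdash B}
$$
together with the usual four quantifier rules. Cut is admissible. The left rules for $\otimes,\exists$ and the right rules for $\lol,\forall$ are invertible. The calculus $\LP$ is the propositional part of $\MILL$ with all antecedents required to be nonempty. It admits cut as well.

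\begin{definition}
Let $(S,+)$ be a commutative monoid and $X$ a nonempty set, whose elements are called \emph{constants}. A \emph{model} assigns a set $w(p(a_1,\dots,a_k))\subseteq S$ to each closed atom with $a_i\in X$. It is extended by
\begin{align*}
w(A\otimes B)&=w(A)+w(B), & w(A\lol B)&=\{u\in S\mid u+w(A)\subseteq w(B)\},\\
w(\exists xA)&=\textstyle\bigcup_{a\in X}w(A(a)), & w(\forall xA)&=\textstyle\bigcap_{a\in X}w(A(a)).
\end{align*}
A sequent $A_1,\dots,A_k\vdash B$ is true if $w(A_1)+\dots+w(A_k)\subseteq w(B)$ for all values of its free variables; the empty sum is $\{0\}$. In a \emph{multiset model}, $X$ is finite and $S=\Nat^\Sigma$ for a finite alphabet $\Sigma$.
\end{definition}
Every rule preserves truth, so $\MILL$ is sound. In the same way, $\LP$ is sound for models over commutative semigroups. We write $\mathbf{e}_y$ for the unit vector of a letter $y$ and $\one$ for the vector $(1,\dots,1)$.

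To represent nodes of graphs we add a binary predicate $\nu$, and we identify the atoms $\nu(x,y)$ and $\nu(y,x)$. A formula is \emph{guarded} if each occurrence of $\nu$ is the displayed one in a subformula
$$\exists y(\nu(x,y)\otimes C)\qquad\text{or}\qquad\forall y(\nu(x,y)\lol C).$$
A multiset model is \emph{standard} if every closed atom $\nu(a,b)$ is itself a letter of $\Sigma$ and $w(\nu(a,b))=\{\mathbf{e}_{\nu(a,b)}\}$. A reader interested only in linear logic may ignore $\nu$.

Occurrences of subformulas in a formula $A_0$ are called \emph{positions}, and $|A|$ is the number of positions in $A$. Each position is an \emph{input} or an \emph{output}. The formula $A_0$ is an output, and polarity changes exactly when we pass from $B\lol C$ to $B$. A \emph{head} is the left operand of an output $\lol$ or of an input $\otimes$. Thus heads are inputs, and in a guarded formula every input $\nu$-atom is a head.

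An \emph{instance} is a position together with an assignment of constants to its free variables. It denotes a closed formula, but it remembers its position.

\section{Completeness of $\MILL$ and $\LP$}
\begin{theorem}\label{th_mill}
A sequent is derivable in $\MILL$ if and only if it is true in all multiset models.
\end{theorem}
A sequent $A_1,\dots,A_k\vdash B$ can be replaced by the universal closure of $A_1\lol\dots\lol A_k\lol B$. So the theorem follows from the next proposition.

\begin{proposition}\label{prop_main}
Let $A_0$ be a closed guarded formula such that $\vdash A_0$ is not derivable. Then there is a standard multiset model in which $0\notin w(A_0)$ and $w(B)\ne\emptyset$ for every instance $B$ of a head of $A_0$.
\end{proposition}

We use the following result, stated here with all arcs reversed.
\begin{theorem}[{\cite[Theorem 4.4]{digraph}}]\label{th_digraph}
For all $k,l\ge1$ there is a finite digraph without directed cycles of length at most $k$ in which every set of at most $l$ vertices has a common out-neighbour.
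\end{theorem}
An arc from a vertex to itself counts as a cycle of length $1$.

\subsection{The model}
Let $n=|A_0|$. Fix a digraph as above with $k=n$ and $l=(n+1)^2$, and call its vertices \emph{stamps}.

The domain $X$ consists of all pairs (position, stamp). The letters of $\Sigma$ are called \emph{tokens}. Each token $y$ stands for a closed formula $F_y$, and there are two kinds of tokens.
\begin{itemize}
\item An \emph{ordinary token} is a pair $y=(B,t)$, where $t$ is a stamp and $B$ is an instance of a head other than a $\nu$-atom. We put $F_y=B$ and $\widehat y=\mathbf{e}_y+|B|\cdot\one$.
\item A \emph{node token} is a closed atom $y=\nu(a,b)$. We put $F_y=y$ and $\widehat y=\mathbf{e}_y$. It has no stamp of its own.
\end{itemize}
For an instance $B$ of a head, $B[t]$ denotes the token $(B,t)$, or the node token $B$ if $B$ is a $\nu$-atom. Constants and tokens are together called \emph{items}.

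The vectors $\widehat y$ are linearly independent. Indeed, write $\widehat y=\mathbf{e}_y+m_y\one$ and suppose that $\sum c_y\widehat y=0$. Then each $c_y$ equals $-c$, where $c=\sum c_ym_y$. Hence $c=-c\sum m_y$, and $c=0$.

Let $U$ be the set of vectors in $\Nat^\Sigma$ that are integer combinations of the $\widehat y$. The \emph{coefficient of $y$} in $u\in U$ refers to this combination, so it may be negative.

A \emph{judgement} is an expression $u:A$, where $u\in U$ and $A$ is an instance. A token is \emph{visible} in it if its coefficient in $u$ is nonzero. A constant is \emph{visible} if it occurs in $A$ or in $F_y$ for a visible token $y$. For each judgement we fix a stamp $t(u,A)$ that is a common out-neighbour of the stamps of all visible constants and visible ordinary tokens. If there is no such stamp, $t(u,A)$ is arbitrary.

We now define rules for \emph{accepting} judgements. The axioms are $\widehat y:B$, where either $y=(B,t)$ is an ordinary token, or $B$ is an output instance denoting the node token $y$. If an input instance $B$ and an output instance $B'$ denote the same atom, then $u:B'$ follows from $u:B$. In the remaining rules the subscript says whether the displayed compound instance is an input or an output. The constant $a$ is arbitrary in the first four rules:
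$$
\infer[(\lol_i)]{u+v:C}{u:B\lol C & v:B}\qquad
\infer[(\otimes_o)]{u+v:B\otimes C}{u:B & v:C}
$$
$$
\infer[(\forall_i)]{u:B(a)}{u:\forall xB}\qquad
\infer[(\exists_o)]{u:\exists xB}{u:B(a)}
$$
The other four are the \emph{binding rules}:
$$
\infer[(\lol_o)]{u:B\lol C}{u+\widehat y:C}\qquad
\infer[(\otimes_i)]{u-\widehat y:C}{u:B\otimes C}
$$
$$
\infer[(\forall_o)]{u:\forall xB}{u:B(a)}\qquad
\infer[(\exists_i)]{u:B(a)}{u:\exists xB}
$$
In a binding rule, the judgement $u:A$ with the compound instance is called \emph{critical}. With $t=t(u,A)$, we require that $y=B[t]$ and that $a$ is the pair (position of $A$, $t$). We say that the application \emph{binds} $y$ or $a$.

For a closed atom $\alpha$ other than a $\nu$-atom, let $w(\alpha)$ consist of all $u$ such that $u:B$ is accepted for some input instance $B$ denoting $\alpha$. This defines a standard multiset model.

\begin{lemma}\label{lem_capacity}
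If $A$ is an input and $u:A$ is accepted, then $u\ge|A|\cdot\one$. If moreover $A=B\otimes C$, then $u-\widehat y\in U$ for every token $y=B[t]$.
\end{lemma}
\begin{proof}
If $u\ge|B\otimes C|\cdot\one$, then $u-\widehat y\ge|C|\cdot\one$, because $\widehat y\le(|B|+1)\one$. So the first claim implies the second one and is preserved by $(\otimes_i)$. It holds for axioms. The other rules with an input conclusion shorten the formula and do not decrease the vector.
\qed
\end{proof}

\begin{lemma}\label{lem_sandwich}\leavevmode
\begin{enumerate}
\item If $A$ is an input and $u:A$ is accepted, then $u\in w(A)$.
\item If $A$ is an output and $u\in w(A)$, then $u\in U$ and $u:A$ is accepted.
\item If $B$ is an instance of a head and $y=B[t]$, then $\widehat y\in w(B)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use simultaneous induction on the size of the formula. Claim 3 follows from claim 1 for ordinary tokens, and it holds by definition for node tokens. For atoms, claims 1 and 2 follow from the definition of $w$; no judgement about an input $\nu$-atom is accepted.

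Let $A$ be an input and let $u:A$ be accepted. If $A=B\lol C$ and $v\in w(B)$, then $v:B$ is accepted, hence so is $u+v:C$, and $u+v\in w(C)$. If $A=B\otimes C$, then $(\otimes_i)$ is applicable by Lemma \ref{lem_capacity}, and $u=\widehat y+(u-\widehat y)\in w(B)+w(C)$. The rules $(\forall_i)$ and $(\exists_i)$ give $u\in w(B(a))$ for all $a$ and for some $a$, respectively.

Let $A$ be an output and let $u\in w(A)$. If $A=B\lol C$, then $u+\widehat y\in w(C)\subseteq U$ for every token $y=B[t]$. Hence $u\in U$, and we apply $(\lol_o)$ with $t=t(u,A)$. The other three cases follow directly from the induction hypothesis and the corresponding rule.
\qed
\end{proof}

It remains to prove that if $0:A_0$ is accepted, then $\vdash A_0$ is derivable. Fix a tree $\mathcal{T}$ of rule applications with root $0:A_0$ and with axioms at the leaves. Each leaf $\widehat y:B$ \emph{carries} the token $y$.

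\begin{example}
Let $A_0=(p\lol q\otimes r)\lol(q\otimes(p\lol r))$, which is not derivable. A tree for it would involve tokens $x,y,z$ for the heads $p\lol q\otimes r$, $q$ and $p$. The token $z$ would be bound at $\widehat x-\widehat y:p\lol r$, where $y$ is visible. The token $y$ would be bound at $\widehat x+\widehat z:q\otimes r$, where $z$ is visible. So the stamps of $y$ and $z$ would form a short cycle.
\end{example}

\subsection{Ordering the items}
Inspection of the rules shows that, at each vertex $s$ of $\mathcal{T}$, the coefficient of $y$ equals
\begin{equation}\label{eq_count}
\#\{\text{leaves carrying }y\}-\#\{\text{applications binding }y\}.
\end{equation}
Both numbers are counted in the subtree with root $s$, which includes the application concluding $s$. At the root of $\mathcal{T}$ all coefficients vanish.

\begin{lemma}\label{lem_linear}
Every position other than an input $\nu$-atom occurs at exactly one vertex of $\mathcal{T}$.
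\end{lemma}
\begin{proof}
The position $A_0$ occurs only at the root, since it cannot occur in a premise. Suppose that a compound position $A$ occurs once. Then the rule for $A$ is applied exactly once: it concludes that vertex if $A$ is an output, and it has that vertex as a premise if $A$ is an input.

Let $B$ be an immediate subformula of $A$. If $B$ is an output, it occurs precisely as a premise of the rule for $A$. If it is an input but not a head, it occurs precisely as the conclusion of that rule. If it is a head other than a $\nu$-atom, it occurs precisely at the leaves that carry an ordinary token with position $B$. By (\ref{eq_count}) at the root, the number of these leaves is the number of applications binding such tokens, which is one.
\qed
\end{proof}

Thus $\mathcal{T}$ has at most $n$ vertices. Every token bound in it is carried by a leaf, so at most $n$ tokens are visible in any of its judgements. Every instance contains at most $n$ constants. Hence at most $n+n(n+1)<(n+1)^2$ items are visible in a judgement $u:A$ of $\mathcal{T}$, and $t(u,A)$ really is a common out-neighbour of their stamps.

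\begin{lemma}\label{lem_order}
No item is bound twice in $\mathcal{T}$. The bound items can be linearly ordered so that, whenever an application binds $i$, all bound items visible in its critical judgement strictly precede $i$.
\end{lemma}
\begin{proof}
Constants and ordinary tokens record their positions, so they are bound at most once by Lemma \ref{lem_linear}. The stamps of those that are bound induce a subgraph with at most $n$ vertices, which is therefore acyclic. Order these items according to a topological order of the subgraph, breaking ties arbitrarily. The required property holds among them by the choice of $t(u,A)$.

Consider an application that binds a node token $y$. Since $A_0$ is guarded, it is adjacent to an application of $(\forall_o)$ or $(\exists_i)$ that binds a constant $a$ occurring in $y$. Call $a$ the \emph{guard} of the application. The two critical judgements have the same vector, so their visible items differ only by $a$.

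Suppose that $y$ is bound twice, with guards $a\neq a'$. Then $y=\nu(a,a')$, and each of $a,a'$ is visible where the other one is bound. This contradicts the order already constructed. So each bound node token has a single guard, and we insert the token into the order immediately after it.

Let $i$ be a constant or an ordinary token, and let a node token $y$ be visible where $i$ is bound. Then the guard of $y$ is visible there too. So the guard precedes $i$, and hence $y$ precedes $i$. Finally, let $i$ be a node token with guard $a$. A bound item visible where $i$ is bound either equals $a$ or is visible where $a$ is bound. In both cases it precedes $i$.
\qed
\end{proof}

We note three consequences. By (\ref{eq_count}), every token occurring in $\mathcal{T}$ is bound once and carried by one leaf, so all coefficients lie in $\{-1,0,1\}$. An item is not visible in the critical judgement at which it is bound. Bound constants occurring in $F_y$ precede $y$.

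\subsection{From the tree to a derivation}
From now on we treat constants as fresh variables. For a vertex $s$ and a bound item $i$, define an operator $\pi^s_i$ on formulas as follows.
\begin{itemize}
\item For a token $y$, the formula $\pi^s_y(Z)$ is $F_y\lol Z$, or $Z$, or $F_y\otimes Z$, according as the coefficient of $y$ at $s$ is $1$, or $0$, or $-1$.
\item For a constant $a$, the formula $\pi^s_a(Z)$ is $\exists aZ$ if $a$ is bound by $(\exists_i)$ in the subtree with root $s$. Otherwise it is $\forall aZ$.
\end{itemize}
Let $\pi^s$ be the composition of all these operators, with the earliest item outermost. We write $\pi^s_{<i}$, $\pi^s_{>i}$ and $\pi^s_{\ge i}$ for its parts. All operators are monotone with respect to $\vdash$. If $s$ has the judgement $u:A$, then the operator of an invisible item is the identity or a vacuous quantifier in $\pi^s(A)$. Omitting it gives an equivalent formula.

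\begin{lemma}\label{lem_protocol}
If a vertex $s$ has the judgement $u:A$, then $\vdash\pi^s(A)$ is derivable.
\end{lemma}
\begin{proof}
We use induction on the subtree. At a leaf carrying $y$, the formula is equivalent to $\forall a_1\dots\forall a_r(F_y\lol F_y)$, where $a_1,\dots,a_r$ are the bound constants of $F_y$.

The rule for atoms and the rules $(\forall_i)$, $(\exists_o)$ do not change $\pi^s$. The instance in the premise entails the instance in the conclusion, so monotonicity applies.

Consider a binding rule with critical judgement $u:A$ that binds $i$. By Lemma \ref{lem_order}, the item $i$ is invisible in the critical judgement, and all later items are invisible in both judgements. So the formula of the critical judgement is equivalent to $\pi^s_{<i}(A)$. The other judgement has the same operators before $i$. Its formula is therefore equivalent to
$$
\pi^s_{<i}(F_y\lol C),\quad \pi^s_{<i}(F_y\otimes C),\quad \pi^s_{<i}(\forall aB(a)),\quad \pi^s_{<i}(\exists aB(a))
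$$
for $(\lol_o)$, $(\otimes_i)$, $(\forall_o)$, $(\exists_i)$, respectively. Here $F_y=B$, and $a$ does not occur in $A$. So in each case we obtain $\pi^s_{<i}(A)$, up to renaming a bound variable.

Finally, consider $(\lol_i)$ or $(\otimes_o)$. Let the premises be at $s_1,s_2$, with instances $A_1,A_2$. Then $A_1,A_2\vdash A$ is derivable. For each bound item $i$, the triple $(\pi^{s_1}_i,\pi^{s_2}_i,\pi^s_i)$ is one of the following, up to exchanging its first two components:
\begin{gather*}
(\mathrm{id},\mathrm{id},\mathrm{id}),\quad (F{\lol},\mathrm{id},F{\lol}),\quad (F{\otimes},\mathrm{id},F{\otimes}),\quad (F{\lol},F{\otimes},\mathrm{id}),\\
(\forall a,\forall a,\forall a),\quad(\exists a,\forall a,\exists a).
\end{gather*}
In each case, $Z_1,Z_2\vdash Z$ yields $\pi^{s_1}_i(Z_1),\pi^{s_2}_i(Z_2)\vdash\pi^s_i(Z)$ by at most three rules. Applying this to all items, from the latest to the earliest, we get
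$$\pi^{s_1}(A_1),\ \pi^{s_2}(A_2)\vdash\pi^s(A).$$
Two cuts with the induction hypotheses finish the proof.
\qed
\end{proof}

\begin{proof}[of Proposition \ref{prop_main}]
If $0\in w(A_0)$, then $0:A_0$ is accepted by Lemma \ref{lem_sandwich}. Nothing is visible in this judgement, so $\vdash A_0$ is derivable by Lemma \ref{lem_protocol}. Instances of heads have nonempty values by Lemma \ref{lem_sandwich}.
\qed
\end{proof}

\subsection{Nonempty antecedents}
\begin{theorem}\label{th_lp}
A sequent is derivable in $\LP$ if and only if it is true in all models over the semigroups $\Nat^\Sigma\setminus\{0\}$ with $\Sigma$ finite.
\end{theorem}
\begin{proof}
It suffices to treat a sequent $B_0\vdash C_0$ true in all these models. Put $A_0=B_0\lol C_0$ and repeat the construction, discarding all judgements with vector $0$. The proof of Lemma \ref{lem_sandwich} goes through in $\Nat^\Sigma\setminus\{0\}$, since the vector $u-\widehat y\ge|C|\cdot\one$ is nonzero. For $y=B_0[t(0,A_0)]$ we get $\widehat y\in w(B_0)\subseteq w(C_0)$, so $\widehat y:C_0$ is accepted. One more application of $(\lol_o)$ gives a tree $\mathcal{T}$ as before, in which only the root has vector $0$. No constants are bound in it.

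We claim that, at every vertex $s$ other than the root, the earliest visible token $y$ has coefficient $1$, and $F_y\vdash\pi^s_{>y}(A)$ is derivable in $\LP$. Here $A$ is the instance at $s$. At the premise of the root this is the sequent $B_0\vdash C_0$.

At a leaf the claimed sequent is an axiom. In a binding rule other than the last application, the critical judgement has a visible token, and this token precedes the one being bound. So the premise and the conclusion have the same claimed sequent.

For a rule with two premises, let $y_1,y_2$ be their earliest visible tokens. They are carried by leaves of different subtrees, so they differ; say $y_1<y_2$. Then $y_1$ is the earliest token visible at $s$, with coefficient $1$. The last step of the proof of Lemma \ref{lem_protocol}, applied to the tokens after $y_2$, uses only nonempty antecedents. With a cut against the claim for $s_2$, it gives
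$$\pi^{s_1}_{>y_2}(A_1),\ F_{y_2}\vdash\pi^s_{>y_2}(A).$$
The coefficient of $y_2$ at $s_1$ is $0$ or $-1$. Accordingly, the right rule for $\lol$ or the left rule for $\otimes$ gives $\pi^{s_1}_{\ge y_2}(A_1)\vdash\pi^s_{\ge y_2}(A)$. The operators strictly between $y_1$ and $y_2$ agree at $s_1$ and $s$. Monotonicity and a cut against the claim for $s_1$ finish the proof.
\qed
\end{proof}

\section{Completeness of the Wired Fragment of $\HL$}
\begin{definition}
A graph is \emph{wired} if its internal nodes have degree $2$ and its external nodes have degree $1$. A type is wired if
\begin{itemize}
\item in each subtype $\times(M)$, the graph $M$ is wired and has an edge;
\item in each subtype $\div(N/D)$, the graph $D$ is wired and $d_0$ is not a loop.
\end{itemize}
A sequent is wired if its antecedent and all its types are wired.
\end{definition}
Ranks are not restricted. The embedding $tr$ of $\mathrm{L}$ into $\HL$ from \cite{HL}, which represents strings by paths, produces wired sequents. Node-free sequents without the empty product are wired. Operations such as wrapping one string around another or substituting trees into a tree are also given by wired graphs.

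\begin{theorem}\label{th_wired}
A wired sequent is derivable in $\HL$ if and only if it is valid. If it is not derivable, then it is false in an L-model over a finite alphabet.
\end{theorem}

\subsection{Embedding into $\MILL$}
We use the tentacles of a wired graph $H$ as variables. Let $\bar x_e$ list the tentacles of an edge $e$, and let $\bar x_H$ list the tentacles at the external nodes. Let $x_v,y_v$ be the two tentacles at an internal node $v$. In a denominator we choose $y_v$ so that it does not belong to $d_0$.

A wired type $A$ of rank $k$ is translated into a guarded formula $A^\ast(x_1,\dots,x_k)$. We abbreviate $lab(e)^\ast(\bar x_e)$ by $e^\ast$, and let $v_1,\dots,v_r$ be the internal nodes of $M$ or $D$. Then
\begin{align*}
p^\ast(\bar x)&=p(\bar x),\\
\times(M)^\ast(\bar x_M)&=\mathsf{E}_{v_1}\dots \mathsf{E}_{v_r}(m_1^\ast\otimes\dots\otimes m_l^\ast),\\
\div(N/D)^\ast(\bar x_{d_0})&=\forall\bar z\,\mathsf{A}_{v_1}\dots \mathsf{A}_{v_r}(d_1^\ast\lol\dots\lol d_k^\ast\lol N^\ast(\bar x_D)),
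\end{align*}
where
$$\mathsf{E}_vZ=\exists x_v\exists y_v(\nu(x_v,y_v)\otimes Z),\qquad \mathsf{A}_vZ=\forall x_v\forall y_v(\nu(x_v,y_v)\lol Z).$$
The quantifier $\forall x_v$ is omitted if $x_v$ belongs to $d_0$, and $\bar z$ lists the members of $\bar x_D$ that do not belong to $d_0$. Let $H^\ast$ be the multiset of the formulas $e^\ast$ for all edges of $H$ and the atoms $\nu(x_v,y_v)$ for all its internal nodes.

\begin{lemma}\label{lem_embed}
Let $H\to A$ be wired. If $H^\ast\vdash A^\ast(\bar x_H)$ is derivable in $\MILL$, then $H\to A$ is derivable in $\HL$.
\end{lemma}
The proof is by induction on the size of the sequent; see Appendix \ref{app_embed}.

\subsection{From multisets to graphs}
\begin{proof}[of Theorem \ref{th_wired}]
Let $H\to A$ be wired and not derivable. Put $T=\div(A/H\oplus\circledcirc(\$))$, where $\$$ has rank $0$. The sequent is true in an L-model exactly when the empty graph belongs to the value of $T$. By invertibility and Lemma \ref{lem_embed}, $\vdash T^\ast$ is not derivable. Take the model $(X,\Sigma,w)$ given by Proposition \ref{prop_main} for $A_0=T^\ast$.

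Let $C$ consist of the constants, as labels of rank $1$, and of the letters of $\Sigma$ other than $\nu$-atoms, as labels of rank $0$. A wired graph over $C$ has three kinds of components: edges of rank $0$, external nodes with one edge, and internal nodes with two edges. We count an internal node with edges labeled $a,b$ as the letter $\nu(a,b)$. Then wired graphs of rank $k$ correspond bijectively to pairs $(\bar a,u)\in X^k\times\Nat^\Sigma$. Here $\bar a$ lists the labels at the external nodes, and $u$ counts the other components. Denote this graph by $G(\bar a,u)$.

Let $K$ be a wired graph, and let $\sigma$ assign constants to its tentacles. Replacing every edge $e$ of $K$ by $G(\sigma\bar x_e,u_e)$ yields
\begin{equation}\label{eq_glue}
G\Big(\sigma\bar x_K,\ \sum_{e}u_e+\sum_{v\text{ internal}}\mathbf{e}_{\nu(\sigma x_v,\sigma y_v)}\Big).
\end{equation}
For a wired type $B$, put $[B]=\{G(\bar a,u)\mid u\in w(B^\ast(\bar a))\}$. Define an L-model by $w'(p)=[p]$. Give each occurrence $B$ of a subtype in $T$ the polarity of its translation. We show by induction that
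$$[B]\subseteq w'(B)\ \text{ for inputs},\qquad w'(B)\subseteq[B]\ \text{ for outputs}.$$

Since $w$ is standard, (\ref{eq_glue}) shows that $[\times(M)]$ is obtained by replacing the edges $m_i$ by members of $[lab(m_i)]$. This settles both cases for products. Similarly, a \emph{wired} graph $G$ belongs to $[\div(N/D)]$ if and only if
$$D[G/d_0,G_1/d_1,\dots,G_k/d_k]\in[N]\quad\text{for all }G_i\in[lab(d_i)].$$
This settles input divisions. It also settles output divisions, once we know that every $G\in w'(\div(N/D))$ is wired.

For an output division, the formulas $d_1^\ast,\dots,d_k^\ast$ are heads. So we can choose $G_i\in[lab(d_i)]\subseteq w'(lab(d_i))$. The graph $D[G/d_0,G_1/d_1,\dots,G_k/d_k]$ lies in $w'(N)\subseteq[N]$, and hence it is wired. Internal nodes of $G$ keep their degrees in it, so they have degree $2$. The graphs $D$ and $G_i$ are wired and $d_0$ is not a loop. Therefore an external node of $G$ of degree $j$ changes the degree of the corresponding node of $D$ by $j-1$, which forces $j=1$.

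The type $T$ is an output and $0\notin w(T^\ast)$. So the empty graph is not in $w'(T)$.
\qed
\end{proof}

The countermodels are not made of string graphs, so Theorem \ref{th_wired} does not replace Pentus's theorem for strings.

\begin{remark}\label{rem_loops}
Loops are necessary in Theorem \ref{th_wired}. Let $H$ be a directed cycle of length two with labels $r$ and $tr(r\backslash(p\cdot q))$. Let $M$ be such a cycle with labels $p$ and $q$; neither graph has external nodes. The sequent $H\to\times(M)$ is valid, and its derivation passes through a loop labeled by $tr(p\cdot q)$. Without loops it is not derivable. The rule $(\div\to)$ would need three nodes, and every application of $(\to\times)$ has a premise that violates the counter invariant of \cite{HL}.
\end{remark}

\section{Algorithmic Complexity of Validity}
Outside the wired fragment the picture changes completely.

\begin{theorem}\label{th_pi}
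The set of valid sequents of $\HL$ is $\Pi^1_1$-complete under many-one reductions, whether or not loops are allowed. Hardness holds for sequents in which all types have rank at most $2$, all nodes have degree at most $1$, and every product has an edge.
\end{theorem}

For $S,S'\subseteq\Nat$ let $S\dm S'=\{n\in\Nat\mid n+k\in S\text{ for some }k\in S'\}$.
\begin{theorem}[Je\.z and Okhotin \cite{JO}]\label{th_jo}
Consider finite systems of equations over sets of natural numbers, with the operations $\cup$, $+$, $\dm$ and ultimately periodic constants. Existence of a solution is $\Sigma^1_1$-complete.
\end{theorem}
For $d\ge1$, the set $d\Nat$ is the only solution of $X=\{0\}\cup(X+\{d\})$, and $\emptyset=\{0\}\dm\{1\}$. So we may assume that each equation has one of the forms
$$X=\{c\},\qquad X=Y\cup Z,\qquad X=Y+Z,\qquad X=Y\dm Z.$$
We shall represent a number $n$ by $n$ isolated nodes. The main difficulties are that $\HL$ has no Boolean operations and that a model may add arbitrary edges of rank $0$ to its graphs.

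\subsection{Constraints}
For a graph $G$, let $\iota G$ be $G$ with a new isolated internal node. Let $\lambda G$ and $\rho G$ be $G$ with a new isolated external node, listed first and last respectively. Let $\hide G$ be $G$ with its last external node made internal. For each of these operations $f$, the types
$$fA=\times(f\circledcirc(A)),\qquad f^{-1}A=\div(A/f\circledcirc(\$))$$
denote the image and the preimage of $w(A)$ under $f$. We also put
$$A\oplus B=\times(\circledcirc(A)\oplus\circledcirc(B)),\qquad A\lol B=\div(B/\circledcirc(\$)\oplus\circledcirc(A)).$$
In the second type $A$ and $B$ have equal ranks. It has rank $0$ and denotes $\{G\mid G\oplus w(A)\subseteq w(B)\}$.

\begin{example}
The sequent $\circledcirc(\iota^{-1}\iota p)\to p$, with $p$ of rank $0$, is valid because $\iota$ is injective. No rule of $\HL$ can conclude it, since its antecedent has no nodes. This already shows that $\HL$ is incomplete.
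\end{example}

Call a graph without nodes a \emph{dust}. The letter $\delta$ ranges over dusts, and $I_n$ is the edgeless graph of rank $0$ with $n$ nodes. A \emph{constraint} $A\sqsubseteq B$ \emph{holds} in an L-model if $\delta\oplus w(A)\subseteq w(B)$ for some $\delta$.

Fix primitive types $r$ of rank $1$ and $z$ of rank $0$. A finite set of constraints is \emph{satisfiable} if they all hold in some L-model where $w(z)$ contains a dust and $w(r)$ contains a graph $R$ without internal nodes. In such a model we fix $R$ and put $Q=\hide R$. The graph $Q$ has exactly one node.

\begin{lemma}\label{lem_constraints}
Let $T=r\oplus z\oplus(A_1\lol B_1)\oplus\dots\oplus(A_k\lol B_k)$. The constraints $A_i\sqsubseteq B_i$ are satisfiable if and only if $\circledcirc(T)\to\hide\hide^{-1}T$ is not valid.
\end{lemma}
\begin{proof}
The succedent denotes the graphs in $w(T)$ that have an internal node. So the sequent is false exactly when the value of each summand of $T$ contains a graph without internal nodes.
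\qed
\end{proof}

For a type $A$ of rank $0$, let $\|A\|\subseteq\Nat$ be the set of the numbers of isolated nodes in members of $w(A)$. Then
$$\|A\oplus B\|=\|A\|+\|B\|,\qquad\|\iota A\|=\|A\|+\{1\},\qquad\|\iota^{-1}A\|=\|A\|\dm\{1\},$$
and $A\sqsubseteq B$ implies $\|A\|\subseteq\|B\|$.

We use further primitive types $o,s,b,m$ of rank $0$ and always impose
\begin{equation}\label{eq_basic}
o\sqsubseteq\iota o,\quad \iota^{-1}s\sqsubseteq o,\quad \iota^{-1}z\sqsubseteq o,\quad \iota^{-1}\iota^{-1}b\sqsubseteq o,\quad \iota^{-1}m\sqsubseteq\iota\iota m.
\end{equation}
The first constraint forces $w(o)=\emptyset$, since otherwise $w(o)$ would have no member with the fewest nodes. Hence $A\sqsubseteq o$ means that $w(A)=\emptyset$, and the type $\top=o\lol o$ denotes all graphs of rank $0$. The next three constraints give $\|s\|\subseteq\{0\}$, $\|z\|=\{0\}$ and $\|b\|\subseteq\{0,1\}$. The last one implies that $n-3\in\|m\|$ whenever $0<n\in\|m\|$. Hence $\|m\|\subseteq3\Nat$.

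All primitive types of rank $0$ that we use, except $s$, are called \emph{numeric}. For each numeric type $X$ we impose
\begin{equation}\label{eq_numeric}
\hide^{-1}X\sqsubseteq\lambda\top.
\end{equation}
This says that every node of every graph in $w(X)$ is isolated. So these graphs have the form $I_n\oplus\delta$.

\subsection{Union}
Let $A,Y,Z$ have rank $0$. We denote by $\mathrm{Cov}(A;Y,Z)$ the following four constraints, where $W$ is a fresh primitive type of rank $2$:
\begin{gather*}
\iota(\hide r\oplus A)\sqsubseteq\hide\hide W,\qquad \lambda^{-1}\lambda^{-1}W\sqsubseteq o,\\
\hide\lambda^{-1}W\sqsubseteq s\oplus Y,\qquad \hide\rho^{-1}W\sqsubseteq s\oplus Z.
\end{gather*}
The idea is that two nodes can be made external in two different orders, and the order records a choice between $Y$ and $Z$.

Call $Y$ \emph{uniform} if there is a dust $\delta$ such that
$$\delta\oplus Q\oplus I_n\oplus\delta'\in w(s\oplus Y)\quad\text{for all }n\in\|Y\|\text{ and all dusts }\delta'.$$

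\begin{lemma}\label{lem_cover}
Suppose that (\ref{eq_basic}), (\ref{eq_numeric}) and $\mathrm{Cov}(A;Y,Z)$ hold.
\begin{enumerate}
\item If $A$ is numeric, then $\|A\|\subseteq\|Y\|\cup\|Z\|$.
\item If $A=\top$, then the node of $Q$ is not isolated and $\|Y\|\cup\|Z\|=\Nat$. If moreover $\|Y\|\cap\|Z\|=\emptyset$, then $Y$ is uniform.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\delta_0,\delta_Y,\delta_Z$ witness the first, third and fourth constraints. Take a graph $I_n\oplus\delta'\in w(A)$ and put $G=\delta_0\oplus Q\oplus I_n\oplus\delta'$. Then $\iota G=\hide\hide K$ for some $K\in w(W)$. By the second constraint, the two external nodes of $K$ are not both isolated. But all nodes of $\iota G$ other than the node of $Q$ are isolated. So the node of $Q$ is not isolated, and exactly one external node of $K$ is isolated.

Thus $K=\lambda K'$ or $K=\rho K'$, where $\hide K'=G$. In the first case $\delta_Y\oplus G\in w(s\oplus Y)$, and hence $n\in\|Y\|$. In the second case $\delta_Z\oplus G\in w(s\oplus Z)$, and hence $n\in\|Z\|$.

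This proves claim 1. If $A=\top$, the argument applies to all $n$ and $\delta'$. If also $\|Y\|$ and $\|Z\|$ are disjoint, then for $n\in\|Y\|$ the first case occurs for every $\delta'$. So $\delta_Y\oplus\delta_0$ witnesses uniformity.
\qed
\end{proof}

We always impose
\begin{equation}\label{eq_absorb}
\mathrm{Cov}(\top;z,\iota\top).
\end{equation}
Since $\|z\|=\{0\}$ and $0\notin\|\iota\top\|$, this makes $z$ uniform.

\subsection{Complement}
For each unknown $X$ of the system, take numeric types $X,\overline X,X^\circ,X'$ and impose
\begin{gather}
X\sqsubseteq X',\qquad \iota X^\circ\sqsubseteq X',\qquad \big(b\lol(s\oplus z\oplus X')\big)\sqsubseteq o,\label{eq_disjoint}\\
X\sqsubseteq m,\qquad \mathrm{Cov}(\overline X;X^\circ,\iota(b\oplus m)),\qquad \mathrm{Cov}(\top;\overline X,X).\label{eq_compl}
\end{gather}

\begin{lemma}\label{lem_compl}
If (\ref{eq_basic})--(\ref{eq_compl}) hold, then $\|X\|\subseteq3\Nat$, $\|\overline X\|=\Nat\setminus\|X\|$, and $\overline X$ is uniform.
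\end{lemma}
\begin{proof}
Suppose that $n\in\|X\|\cap\|X^\circ\|$. Then $w(X')$ contains graphs $I_n\oplus\delta_0$ and $I_{n+1}\oplus\delta_1$. Let $\delta$ witness uniformity of $z$, and put $G=\delta\oplus Q\oplus I_n\oplus\delta_0\oplus\delta_1$. Every member of $w(b)$ is $I_j\oplus\delta'$ with $j\in\{0,1\}$, and
$$G\oplus I_j\oplus\delta'=(\delta\oplus Q\oplus\delta'\oplus\delta_{1-j})\oplus(I_{n+j}\oplus\delta_j)\in w(s\oplus z\oplus X').$$
This contradicts the last constraint in (\ref{eq_disjoint}). So $\|X\|$ and $\|X^\circ\|$ are disjoint.

By (\ref{eq_compl}) we have $\|X\|\subseteq3\Nat$, and Lemma \ref{lem_cover} gives $\|\overline X\|\subseteq\|X^\circ\|\cup(3\Nat+\{1,2\})$. Hence $\|\overline X\|$ and $\|X\|$ are disjoint. Now apply Lemma \ref{lem_cover} to $\mathrm{Cov}(\top;\overline X,X)$.
\qed
\end{proof}

\subsection{The reduction}
\begin{proof}[of Theorem \ref{th_pi}]
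Given a system, take the constraints (\ref{eq_basic})--(\ref{eq_compl}) and add the following ones for each equation:
$$
\begin{array}{l@{\qquad}l}
X=\{c\}: & X\sqsubseteq\iota^{3c}z,\quad \iota^{3c}z\sqsubseteq X;\\[2pt]
X=Y+Z: & X\sqsubseteq Y\oplus Z,\quad Y\oplus Z\sqsubseteq X;\\[2pt]
X=Y\cup Z: & Y\sqsubseteq X,\quad Z\sqsubseteq X,\quad \mathrm{Cov}(X;Y,Z);\\[2pt]
X=Y\dm Z: & \overline X\oplus Z\sqsubseteq\overline Y,\quad \big(Z\lol(s\oplus\overline Y)\big)\sqsubseteq s\oplus\overline X.
\end{array}
$$
We show that the constraints are satisfiable if and only if the system has a solution. Hardness then follows from Theorem \ref{th_jo} and Lemma \ref{lem_constraints}. The resulting sequent has the form stated in the theorem, and the argument does not depend on whether loops are allowed.

\textbf{From a model to a solution.} By Lemma \ref{lem_compl}, each set $\|X\|$ lies in $3\Nat$. We claim that dividing these sets by $3$ gives a solution. For the first two kinds of equations this is immediate, and for unions it follows from Lemma \ref{lem_cover}.

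For $X=Y\dm Z$ we have to prove that
$$\|\overline X\|=\{n\mid n+\|Z\|\subseteq\|\overline Y\|\}.$$
The first constraint gives the inclusion from left to right. Conversely, let $n+\|Z\|\subseteq\|\overline Y\|$, and let $\delta$ witness uniformity of $\overline Y$. Every member of $w(Z)$ is $I_k\oplus\delta'$ with $k\in\|Z\|$. Hence $\delta\oplus Q\oplus I_n\in w(Z\lol(s\oplus\overline Y))$. This graph has $n$ isolated nodes, so the second constraint gives $n\in\|\overline X\|$.

\textbf{From a solution to a model.} Take a solution, multiply it by $3$, and call the resulting sets $S_X$. Use an alphabet with a single label $a$, of rank $1$. Put $R=\circledcirc(a)$ and $w(r)=\{R\}$. Let $w(s)$ consist of all graphs of rank $0$ without isolated nodes, including the empty one. Interpret each numeric type by $\{I_n\mid n\in S\}$, where $S$ is as follows:
$$
\begin{array}{c|c|c|c|c|c|c|c}
o & z & b & m & X & \overline X & X^\circ & X'\\\hline
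\ \emptyset\ &\ \{0\}\ &\ \{0,1\}\ &\ 3\Nat\ &\ S_X\ &\ \Nat\setminus S_X\ &\ 3\Nat\setminus S_X\ &\ S_X\cup((3\Nat\setminus S_X)+\{1\})
\end{array}
$$
Let $Y$ be numeric, or $\iota\top$, or $\iota(b\oplus m)$. Then $w(s\oplus Y)$ consists of all graphs of rank $0$ whose number of isolated nodes lies in $\|Y\|$.

Every imposed $\mathrm{Cov}(A;Y,Z)$ satisfies $\|A\|\subseteq\|Y\|\cup\|Z\|$. For its type $W$ put
$$w(W)=\{\lambda(R\oplus G)\mid G\in w(s\oplus Y)\}\cup\{\rho(R\oplus G)\mid G\in w(s\oplus Z)\}.$$
The first of the four constraints holds because $w(A)\subseteq w(s\oplus Y)\cup w(s\oplus Z)$. The other three hold because the node of $R$ is not isolated.

The last constraint in (\ref{eq_disjoint}) holds because $\|X'\|$ contains no two consecutive numbers. For an equation $X=Y\dm Z$, a graph with $n$ isolated nodes lies in $w(Z\lol(s\oplus\overline Y))$ exactly when $n+S_Z$ avoids $S_Y$. This means that $n\notin S_X$, as required. The remaining constraints are inclusions that can be read off the table.

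\textbf{The upper bound.} Suppose that a sequent $H\to A$ is false in a model over $C$. Choose a countable $C_0\subseteq C$ that contains the labels of a counterexample and has the following closure property. If a graph over $C_0$ does not belong to the value of a subtype $\div(N/D)$ of the sequent, then some graphs $G_1,\dots,G_k$ witnessing this are over $C_0$. Restrict the values of primitive types to graphs over $C_0$. By induction, the value of each subtype becomes its restriction, so the sequent stays false.

Thus it suffices to quantify over subsets of a fixed countable ranked alphabet and over valuations of finitely many primitive types. For a given sequent, truth is an arithmetical property of these sets, and its definition is computable from the sequent. So validity is in $\Pi^1_1$.
\qed
\end{proof}

\section{Conclusion}
The completeness question of \cite{HL} has a negative answer, since the logic of hypergraph languages is not even arithmetical. The product by itself is not the obstacle. Completeness holds when there are no nodes, and more generally when all nodes act as wires. The following questions are left open.
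\begin{enumerate}
\item Does Theorem \ref{th_mill} extend to additive conjunction? Our proof depends on Lemma \ref{lem_linear}, which is specific to the multiplicative connectives.
\item Is validity decidable for sequents in which no internal node has degree less than $2$ and no external node is isolated?
\item What is the complexity of validity when external nodes may coincide?
\end{enumerate}

\appendix
\section{Proofs}
\subsection{Lemma \ref{lem_embed}}\label{app_embed}
A wired graph is determined by its labeled edges, the pairs of tentacles that meet at internal nodes, and the list of the remaining tentacles. So replacement has a simple effect on translations. If $K$ is wired and we identify $\bar x_K$ with $\bar x_e$, then $H[K/e]^\ast$ is $H^\ast$ with $e^\ast$ replaced by $K^\ast$.

\medskip\noindent\textbf{Claim.} \emph{Let $\Pi$ be a submultiset of $H^\ast$, let $B$ be a wired type, and let $\bar z$ be any tuple of variables. If $\Pi\vdash B^\ast(\bar z)$ is derivable, then $\Pi=K^\ast$ and $\bar z=\bar x_K$ for a wired graph $K$.}

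\begin{proof}
Consider the model in which both the monoid and the domain are the free abelian group on the variables. Put $w(p(\bar a))=\{\sum_i a_i\}$ and $w(\nu(a,b))=\{-a-b\}$. In the translation of a type, the two contributions of each quantified variable cancel. So $w(B^\ast(\bar a))=\{\sum_i a_i\}$ for every wired type $B$, by induction.

Let $\Pi$ come from a set $E'$ of edges and a set $V'$ of internal nodes of $H$. By soundness, the sum of the tentacles of $E'$ equals the sum of the tentacles at $V'$ plus $\sum_i z_i$. Hence all tentacles at $V'$ belong to $E'$, and $\bar z$ lists the other tentacles of $E'$ without repetition. Let $K$ have the edges $E'$, the internal nodes $V'$, and a new external node for each $z_i$.
\qed
\end{proof}

We use the focusing theorem \cite{Andreoli}, in its intuitionistic form with all atoms positive \cite{CPP}. Consider a derivable sequent whose antecedent formulas are atoms or begin with $\forall$ or $\lol$, and whose succedent is an atom or begins with $\exists$ or $\otimes$. The theorem provides a derivation which, read from the bottom, starts in one of two ways. Either it decomposes the succedent through all its outermost $\exists,\otimes$ without interruption, or it does the same with the outermost $\forall,\lol$ of one non-atomic antecedent formula. An atomic succedent reached by the first process, or as the left operand of $\lol$ in the second, is closed at once by an axiom.

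Symmetry of $\nu$ does not affect this. In a cut-free derivation with atomic axioms, each atom occurrence reaches exactly one axiom. So we can eliminate all uses of symmetry by swapping arguments in some occurrences of $\nu$ in the end sequent.

\begin{proof}[of Lemma \ref{lem_embed}]
We use induction on the number of occurrences of primitive types, $\times$ and $\div$ in $H\to A$.

If $A=\div(N/D)$, then the translation of $D[H/d_0]\to N$ is derivable by invertibility. If an edge $e$ of $H$ is labeled by $\times(M)$, then so is the translation of $H[M/e]\to A$. In both cases we apply the induction hypothesis and the corresponding rule of $\HL$.

Next, suppose that $A=\times(M)$ where $M$ has one edge and no internal nodes, or that $H$ has a label $\div(N/D)$ where $D$ has no edges besides $d_0$. Such a type only permutes tentacles. So $(\to\times)$ or $(\div\to)$ applies with a single premise, which has the same translation.

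In all other cases the focusing theorem applies. If the derivation is an axiom, then $H\to A$ is an axiom. Two cases remain.

\emph{The succedent $\times(M)^\ast(\bar x_H)$ is decomposed.} Then there is a substitution $\sigma$ with $\sigma\bar x_M=\bar x_H$ such that $H^\ast$ splits into the atoms $\nu(\sigma x_v,\sigma y_v)$, for the internal nodes $v$ of $M$, and multisets $\Pi_1,\dots,\Pi_l$. Moreover, the sequents $\Pi_i\vdash lab(m_i)^\ast(\sigma\bar x_{m_i})$ are derivable. By the Claim, $\Pi_i=K_i^\ast$ and $\sigma\bar x_{m_i}=\bar x_{K_i}$ for wired graphs $K_i$. These graphs have disjoint sets of edges, so $\sigma$ is injective on the tentacles of $M$. Hence $H=M[K_1/m_1,\dots,K_l/m_l]$. Apply the induction hypothesis and $(\to\times)$.

\emph{The formula $e_0^\ast$ is decomposed, where $lab(e_0)=\div(N/D)$.} Then there is a substitution $\sigma$ with $\sigma\bar x_{d_0}=\bar x_{e_0}$ such that $H^\ast$ splits into $e_0^\ast$, the atoms $\nu(\sigma x_v,\sigma y_v)$ for the internal nodes $v$ of $D$, multisets $\Pi_1,\dots,\Pi_k$, and a remainder $\Delta$. The sequents
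$$\Pi_i\vdash lab(d_i)^\ast(\sigma\bar x_{d_i})\qquad\text{and}\qquad\Delta,\ N^\ast(\sigma\bar x_D)\vdash A^\ast(\bar x_H)$$
are derivable. As before, $\Pi_i=K_i^\ast$, and $\sigma$ is injective on the tentacles of $D$. So the part of $H^\ast$ outside $\Delta$ is $K^\ast$, where
$$K=D[\circledcirc(\div(N/D))/d_0,K_1/d_1,\dots,K_k/d_k],\qquad \bar x_K=\sigma\bar x_D.$$
Remove the edges and the internal nodes of $K$ from $H$, and add an $N$-labeled edge $e$ with the tentacles $\bar x_K$. This edge may be a loop. The resulting graph $H'$ is wired, $H=H'[K/e]$, and $H'^\ast=\Delta,N^\ast(\bar x_K)$. By the induction hypothesis, $H'\to A$ and all $K_i\to lab(d_i)$ are derivable. The rule $(\div\to)$ gives $H\to A$.
\qed
\end{proof}
\end{document}
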